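\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\title{Gaussian and Whittle Estimates of an Unknown Spectral Pole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of the frequency at which the spectral density of a cyclical long memory process is unbounded. Giraitis, Hidalgo and Robinson (2001) proved that a Whittle estimator of this frequency converges at rate $n$, and left its limit distribution open. We identify all the limit laws of their estimator. We also show that the exact Gaussian maximum likelihood estimator attains the rate $n$, that this rate is minimax, and that the normalized error converges to the maximizer of the likelihood of a modulated fractional noise on the unit interval. The global part of the argument rests on sums of squared needlet coefficients.

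\medskip\noindent
\emph{AMS classification:} 62M15, 62M10, 62F12, 42C40.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{DLM}, Durastanti, Lan and Marinucci estimated the exponent of a power-law spectrum from one realization of a Gaussian field on the sphere. Their procedure is built on sums of squared needlet coefficients (see \cite{NPW}, \cite{BKMP}). These coefficients are localized in frequency, so their variance measures the spectrum at a prescribed scale. They are also localized in space, so they are nearly uncorrelated and are hardly affected by unobserved regions. Here we apply this idea to a problem in time series, where the unknown is the \emph{location} of the power law.

A stationary series has cyclical long memory if its spectral density behaves like $|\lambda-\omega|^{-2d}$ near a frequency $\omega\in(0,\pi)$, with $0<d<1/2$. The standard examples are the Gegenbauer processes of \cite{Hosking} and \cite{GZW}, which are used to model persistent cycles; see \cite{DPP} for a review. When the pole is known to lie at the origin, exact maximum likelihood is asymptotically normal and efficient \cite{Dahlhaus}. When $\omega$ is unknown the problem is not regular, because the derivative of the log-spectrum with respect to $\omega$ is not square integrable.

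The closest earlier work is that of Giraitis, Hidalgo and Robinson \cite{GHR}. They minimize a Whittle contrast, with $\omega$ ranging over the Fourier frequencies, and prove $n$-consistency for $\omega$ and asymptotic normality for the other parameters. The limit distribution for $\omega$ is recorded as an open problem in the introduction of \cite{Hidalgo}. Chung \cite{Chung} proposed a limit law for a conditional sum of squares estimator, but its justification has been questioned (see \cite{GHR}, \cite{BS}). Distributional approximations for a different, demodulated Whittle likelihood are derived in \cite{MOS}. In the semiparametric setting, \cite{HS} obtains rates arbitrarily close to $n$, and \cite{Hidalgo} obtains asymptotic normality at a slower rate. Wavelet methods for these models appear in \cite{Whitcher} and \cite{AAFO}. As far as we know, the limit law has been established neither for the estimator of \cite{GHR} nor for exact maximum likelihood.

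We settle both questions for poles in $(0,\pi)$. For the exact Gaussian estimator we prove that $n(\widehat\omega_n-\omega_0)$ has uniform exponential tails, that no estimator has a better rate, and that the limit law exists and depends only on $d$. We also obtain the limit law of the likelihood ratio statistic for $\omega$. For the estimator of \cite{GHR}, and for linear processes that need not be Gaussian, we find every subsequential limit. These limits form an explicit family indexed by the position of the pole between two Fourier frequencies.

After demodulation and a change of time scale, the data near the pole become a noise with a power-law spectrum observed on $[0,1]$. The problem is then one of fixed-domain asymptotics, as in \cite{DLM}, and the times outside the sample play the part of the unobserved region. Two candidate poles at distance $\delta$ are separated by the energy of the needlet coefficients at scale $\delta$, whatever the other parameters may be. The passage from such bounds to limit laws follows the scheme of Ibragimov and Has'minskii \cite{IH}, which Taniguchi \cite{Taniguchi} applied to jumps of a spectral density.

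Section \ref{s:model} introduces the model and the needlet coefficients. Section \ref{s:lik} defines the likelihood estimator and the limiting likelihood, and Section \ref{s:asy} proves the rate and the limit law. Section \ref{s:whittle} treats the Whittle estimator. The Appendix contains the estimates on trigonometric polynomials that are used along the way.

\section{Cyclical Long Memory and Needlet Coefficients}\label{s:model}

Let $(X_t)_{t\in\mathbb Z}$ be real, centred and stationary, with
\[
\E X_tX_{t'}=\int_{-\pi}^{\pi}e^{i(t-t')\lambda}f_\vartheta(\lambda)\,d\lambda .
\]
We observe $X=(X_1,\dots,X_n)$, whose covariance matrix is denoted by $\Sigma_\vartheta$. The process is Gaussian except in Section \ref{s:whittle}.

\begin{condition}[Regularity]\label{c1}
The parameter $\vartheta=(\omega,\theta)$ ranges over $\Xi=[\omega_-,\omega_+]\times\Theta$, where $0<\omega_-<\omega_+<\pi$ and $\Theta\subset\R^p$ is a compact rectangle with nonempty interior. The first coordinate of $\theta$ is $d\in[d_-,d_+]\subset(0,1/2)$, and
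\[
f_\vartheta(\lambda)=|2(\cos\lambda-\cos\omega)|^{-2d}\,h(\lambda;\theta).
\]
The function $h$ is positive, even and $2\pi$-periodic in $\lambda$, and $C^2$ in $(\lambda,\theta)$.
\end{condition}

\begin{condition}[Identifiability]\label{c2}
If $\theta\ne\theta'$ then $f_{(\omega,\theta)}\neq f_{(\omega,\theta')}$. For every $\vartheta\in\Xi$ the matrix
\[
W(\vartheta)=\frac1{4\pi}\int_{-\pi}^\pi\nabla_\theta\log f_\vartheta\,(\nabla_\theta\log f_\vartheta)^{T}\,d\lambda
\]
is nonsingular.
\end{condition}

\begin{example}\label{ex}
Both conditions hold for the Gegenbauer ARMA model
\[
(1-2\cos\omega\,B+B^2)^d\,a(B)X_t=\sigma\, b(B)\varepsilon_t ,
\]
where $B$ is the backward shift and $\theta$ consists of $d$, $\sigma^2$ and the coefficients of $a$ and $b$. We require that, throughout $\Theta$, these polynomials have constant term one, exact degrees, no common zero and no zero in the closed unit disc.
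\end{example}

The constants $c,C>0$ may change from line to line. They do not depend on $n$ or on $\vartheta\in\Xi$, and $n$ is always assumed large enough. On $[0,\pi]$ we can write
\begin{equation}\label{H}
f_\vartheta(\lambda)=|\lambda-\omega|^{-2d}H(\lambda;\vartheta),
\end{equation}
with $H$ positive and $C^1$. Let $x=x(\lambda)$ be the distance modulo $2\pi$ from $\lambda$ to $\{\pm\omega\}$, and put
\[
L=1+|\log x|,\qquad \bar f=(x+1/n)^{-2d}.
\]
Then $\nabla^2_\theta\log f_\vartheta$ is bounded and
\begin{equation}\label{basic}
f_\vartheta\asymp x^{-2d},\qquad|\nabla_\theta\log f_\vartheta|\le CL,\qquad
|\partial_\omega\log f_\vartheta|+|\partial_\omega\nabla_\theta\log f_\vartheta|\le C/x .
\end{equation}

Fix $b\in C_c^\infty(-\frac12,\frac12)$ with $0\le b\le1$ and $b=1$ on $[-\frac14,\frac14]$. For an interval $J\subset(0,\pi)$ of length $\ell$ and centre $\lambda_J$, put $b_J(\lambda)=b((|\lambda|-\lambda_J)/\ell)$. The needlets associated with $J$ are
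\[
\psi_k(t)=\frac1{2\pi}\int_{-\pi}^\pi b_J(\lambda)e^{i(k-t)\lambda}\,d\lambda,\qquad k,t\in\mathbb Z .
\]
They are real, and integration by parts gives $|\psi_k(t)|\le C\ell(1+\ell|t-k|)^{-2}$. The ideal and the observable needlet coefficients are
\[
\beta_k=\sum_{t\in\mathbb Z}\psi_k(t)X_t,\qquad \beta_k^*=\sum_{t=1}^n\psi_k(t)X_t .
\]
We use only $k\in\mathcal K=\mathbb Z\cap[n/4,3n/4]$. We call $J$ \emph{$\kappa$-admissible} for $\omega$ if $\ell/\kappa\le|\lambda-\omega|\le\kappa\ell$ for all $\lambda\in J$. In that case $f_\vartheta\asymp\ell^{-2d}$ on $J$.

\begin{lemma}\label{l:needlet}
Let $J$ be $\kappa$-admissible for $\omega$, with $n\ell\ge1$. Then, with $C$ depending on $\kappa$,
\[
\Big|\E\beta_k^{*2}-\int b_J^2f_\vartheta\Big|\le \frac{C\ell^{-2d}}n\quad(k\in\mathcal K),\qquad
\sum_{k,k'\in\mathcal K}(\E\beta_k^*\beta_{k'}^*)^2\le Cn\ell^{1-4d}.
\]
\end{lemma}

\begin{proof}
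The transfer function $r_k$ of $\beta_k-\beta_k^*$ involves only times with $|t-k|\ge n/4$. Hence $\sup|r_k|\le C/(n\ell)$ and $\int|r_k|^2\le C\ell/(n\ell)^2$. Use the first bound where $x\le\ell$ and the second where $x>\ell$. This gives
\[
\E(\beta_k-\beta_k^*)^2=\int|r_k|^2f_\vartheta\le C\ell^{1-2d}(n\ell)^{-2}.
\]
Since $\E\beta_k^2\le C\ell^{1-2d}$, we obtain
\[
\E\beta_k^*\beta_{k'}^*=\int b_J^2f_\vartheta\, e^{i(k-k')\lambda}\,d\lambda+O(\ell^{-2d}/n).
\]
The first claim is the case $k=k'$. By Parseval's identity, the squares of the main terms have sum over $k'$ at most $2\pi\int b_J^4f_\vartheta^2\le C\ell^{1-4d}$. The squared errors add up to at most $C\ell^{-4d}\le Cn\ell^{1-4d}$.
\end{proof}

\section{A Fixed-Domain Approximation to the Likelihood Function}\label{s:lik}

Let $\mathcal L_n(\vartheta)$ be the density of $\mathcal N(0,\Sigma_\vartheta)$ evaluated at $X$.

\begin{definition}
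The \emph{Gaussian estimator} $(\widehat\omega_n,\widehat\theta_n)$ is any measurable maximizer of $\mathcal L_n$ over $\Xi$.
\end{definition}

Let $\vartheta_0=(\omega_0,\theta_0)$ be the true value. For $w=(u,v)\in\R\times\R^p$ put
\[
\vartheta_w=(\omega_0+u/n,\ \theta_0+v/\sqrt n),\qquad f_w=f_{\vartheta_w},\qquad
Z_n(w)=\frac{\mathcal L_n(\vartheta_w)}{\mathcal L_n(\vartheta_0)} .
\]
Unless another parameter is indicated, $d$, $x$, $L$ and $\bar f$ now refer to $\vartheta_0$.

Let $\mathcal H_n$ be $\R^n$ with the inner product $a^T\Sigma_{\vartheta_0}a'$, and write $\hat a(\lambda)=\sum_{t=1}^na_te^{it\lambda}$. An even integrable function $g$ defines a symmetric operator $T[g]$ on $\mathcal H_n$ by
\[
\langle a,T[g]a\rangle=\int_{-\pi}^\pi|\hat a|^2g\,d\lambda .
\]
The Hilbert--Schmidt norm is denoted by $\|\cdot\|_2$. Under $\vartheta_0$ we have $a^TX=\langle a,\xi\rangle$ for a standard Gaussian vector $\xi$ in $\mathcal H_n$. Let $Z[M]$ be the likelihood ratio of $\mathcal N(0,I+M)$ to $\mathcal N(0,I)$, evaluated at $\xi$. Then
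\[
Z_n(w)=Z\big[T[f_w-f_0]\big].
\]
In an orthonormal basis, with $G=I-(I+M)^{-1}$,
\begin{equation}\label{logZ}
\log Z[M]=\frac12\sum_{i,j}G_{ij}(\xi_i\xi_j-\delta_{ij})-\frac12\tr\big(\log(I+M)-G\big).
\end{equation}
This formula also makes sense in infinite dimension, if $M$ is Hilbert--Schmidt and $I+M\ge cI$. On that set it is continuous from the Hilbert--Schmidt norm to $L^2(\PP)$.

The Hellinger affinity $\int\sqrt{dP\,dP'}$ of $\mathcal N(0,\Sigma)$ and $\mathcal N(0,\Sigma')$ equals $\det(I-R^2)^{1/4}$, where
\[
R=S^{-1/2}(\Sigma'-\Sigma)S^{-1/2},\qquad S=\Sigma+\Sigma'.
\]
This is seen by simultaneous diagonalization. Therefore
\begin{equation}\label{aff}
1-\|R\|_2^2\le\int\sqrt{dP\,dP'}\le\exp(-\|R\|_2^2/4).
\end{equation}
The left inequality implies
\begin{equation}\label{TV}
\E|Z[M]-Z[M']|\le C_c\|M-M'\|_2\qquad\text{if } I+M\ge cI\text{ and } I+M'\ge cI .
\end{equation}

We now describe the limit. A \emph{test function} is an element $\varphi$ of $C_c^\infty((0,1);\mathbb C)$, and $\hat\varphi(s)=\int\varphi(t)e^{ist}dt$. Let $\mathcal H$ be the closure of these transforms in $L^2(\R,|s|^{-2d}ds)$, regarded as a real Hilbert space. Fix test functions $\varphi_1,\varphi_2,\dots$ whose transforms form an orthonormal basis of $\mathcal H$. Define the symmetric operator $A(u)$ on $\mathcal H$ by
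\[
\langle\hat\varphi,A(u)\hat\varphi\rangle=\int_\R|\hat\varphi(s)|^2\big(|s-u|^{-2d}-|s|^{-2d}\big)\,ds .
\]
Lemma \ref{l:local} will show that $A(u)$ is Hilbert--Schmidt and that $I+A(u)\ge e^{-C|u|}I$.

\begin{definition}
The \emph{limiting log-likelihood} is $\Lambda(u)=\log Z[A(u)]$, $u\in\R$. It is given by \eqref{logZ} with independent standard normal variables $\xi_1,\xi_2,\dots$
\end{definition}

\begin{remark}\label{r:noise}
Let $B_1,B_2$ be independent fractional Brownian motions of index $d+1/2$, and let $P_u$ be the law of the noise $e^{iut}(dB_1(t)+i\,dB_2(t))$ on $(0,1)$. The real part of the integral of $\varphi$ against this noise has variance proportional to $\int|\hat\varphi|^2|s-u|^{-2d}ds$. Thus $\Lambda(u)=\log(dP_u/dP_0)$, and the law of $\Lambda$ depends only on $d$.
\end{remark}

\section{Asymptotic Properties}\label{s:asy}

We begin with the rate of convergence.

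\begin{theorem}\label{t:rate}
Under Conditions \ref{c1} and \ref{c2}, for all large $n$:

a) for every $K>0$,
\[
\sup_{\vartheta_0\in\Xi}\PP_{\vartheta_0}\big(n|\widehat\omega_n-\omega_0|+\sqrt n|\widehat\theta_n-\theta_0|>K\big)\le Ce^{-cK};
\]

b) for every $\theta\in\Theta$ and every estimator $\omega_n^*$, which may depend on $\theta$,
\[
\sup_{\omega\in[\omega_-,\omega_+]}\PP_{(\omega,\theta)}\big(n|\omega_n^*-\omega|\ge c\big)\ge 1/4 .
\]
\end{theorem}

\begin{proof}
We use Lemmas \ref{l:sep} and \ref{l:score}, which are proved below. Put $\nu=2(p+1)$ and $Y=Z_n^{1/\nu}$. Under $\vartheta_w$, each coordinate of $\nabla\log Z_n(w)$ is a centred Gaussian quadratic form. Its variance is bounded by Lemma \ref{l:score}, and so its $\nu$-th moment is bounded too. Hence
\[
\E_{\vartheta_0}|\nabla Y(w)|^\nu=\nu^{-\nu}\,\E_{\vartheta_w}|\nabla\log Z_n(w)|^\nu\le C .
\]
Partition the rectangle $\{w:\vartheta_w\in\Xi\}$ into boxes $Q$ with sides between $1$ and $2$. By Morrey's inequality, the H\"older seminorm $N_Q$ of order $1/2$ of $Y$ on $Q$ satisfies
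\begin{equation}\label{holder}
\E N_Q\le C .
\end{equation}
Jensen's inequality and Lemma \ref{l:sep} give
\[
\E Y(w)\le(\E Z_n(w)^{1/2})^{2/\nu}\le Ce^{-c|w|}.
\]
Moreover, for $0<r\le1$,
\[
\sup_QY\le Cr^{-(p+1)}\int_QY\,dw+CN_Q\,r^{1/2}.
\]
Take $r=\exp(-c'\operatorname{dist}(0,Q))$ with $c'$ small, take expectations, and sum over the boxes. We obtain
\begin{equation}\label{tail}
\E\sup_{|w|\ge K}Z_n(w)^{1/\nu}\le Ce^{-cK}.
\end{equation}
Since $Z_n\ge Z_n(0)=1$ at a maximizer, part a) follows from Markov's inequality.

The bound on the score also gives $\E|Z_n(w)-1|\le C|w|$, by integration along a segment. For small $c$, two poles at distance $2c/n$ therefore give laws at total variation distance at most $1/2$. The two events $\{n|\omega_n^*-\omega|<c\}$ are disjoint, so they cannot both have probability greater than $3/4$ under their own laws. This proves b).
\end{proof}

The first auxiliary result is where the needlets enter.

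\begin{lemma}\label{l:sep}
For $\vartheta,\vartheta'\in\Xi$, the Hellinger affinity of $\mathcal N(0,\Sigma_\vartheta)$ and $\mathcal N(0,\Sigma_{\vartheta'})$ is at most
\[
C\exp\big\{-c\big(n|\omega-\omega'|+n|\theta-\theta'|^2\big)\big\}.
\]
\end{lemma}

\begin{proof}
Write $f,f'$ for the two spectral densities, and put $\delta=|\omega-\omega'|$ and $\eta=|\theta-\theta'|$. By \eqref{aff} it suffices to prove that $\|R\|_2^2\ge c(n\delta+n\eta^2)-C$.

Suppose that $J$ is $\kappa$-admissible for both poles, that $f'-f$ has constant sign on $J$, and that $|f'-f|\ge\gamma(f+f')$ there. We claim that
\begin{equation}\label{window}
\|R\|_2\ge c\gamma\sqrt{n\ell}-C .
\end{equation}
We may assume $n\ell\ge1$. Write the needlet energy as $\sum_{k\in\mathcal K}\beta_k^{*2}=X^T\Gamma X$, and let $F=\ell^{-2d}+\ell^{-2d'}$. The two parts of Lemma \ref{l:needlet} give
\[
|\tr\Gamma(\Sigma_{\vartheta'}-\Sigma_\vartheta)|\ge c\gamma n\ell F-CF
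\]
and
\[
\|S^{1/2}\Gamma S^{1/2}\|_2^2=\sum_{k,k'\in\mathcal K}\big(\E_\vartheta\beta_k^*\beta_{k'}^*+\E_{\vartheta'}\beta_k^*\beta_{k'}^*\big)^2\le Cn\ell F^2 .
\]
The trace equals $\tr(S^{1/2}\Gamma S^{1/2}R)$, so \eqref{window} follows from the Cauchy--Schwarz inequality.

We first apply \eqref{window} at scale $\delta>0$. By symmetry we may assume $d\ge d'$. Let $J$ consist of the points between $\omega$ and $\omega'$ whose distance from $\omega$ lies in $[\epsilon\delta,2\epsilon\delta]$, where $\epsilon\le1/4$. It is $(1/\epsilon)$-admissible for both poles. On $J$,
\[
f'/f\le C\delta^{-2d'}(\epsilon\delta)^{2d}\le C\epsilon^{2d_-}\le1/2 ,
\]
once $\epsilon$ is fixed small enough. We may take $\gamma=1/3$, which yields $\|R\|_2^2\ge cn\delta-C$.

We next apply \eqref{window} at a fixed scale. Write $\theta'=\theta+\eta e$ with $|e|=1$, and consider
\[
g(\lambda)=\int_0^1e^T\nabla_\theta\log f_{(\omega,\theta+t\eta e)}(\lambda)\,dt .
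\]
The parameters $(\omega,\theta,\eta,e)$, with $\eta=0$ allowed, range over a compact set. The function $g$ is jointly continuous in these parameters and in $\lambda\in(0,\pi)\setminus\{\omega\}$. By Condition \ref{c2} it never vanishes identically. Compactness gives $c_0>0$ such that each $g$ has constant sign and $|g|\ge c_0$ on some interval $J$ of length $c_0$, at distance at least $2c_0$ from $\omega$.

If $\delta\le c_1\eta$ with $c_1$ small, then $J$ is admissible for both poles, with a fixed $\kappa$. By \eqref{basic}, $\log(f'/f)=\eta g+O(\delta)$ has constant sign on $J$ and modulus at least $c_0\eta/2$. Thus \eqref{window} holds with $\gamma=c\eta$, and $\|R\|_2^2\ge cn\eta^2-C$. If instead $\delta>c_1\eta$, then $n\eta^2\le Cn\delta$ and the first bound suffices.
\end{proof}

\begin{lemma}\label{l:score}
The matrix $\Sigma_\vartheta$ is $C^1$ in $\vartheta$, and
\[
\|\Sigma_\vartheta^{-1/2}(\partial_\omega\Sigma_\vartheta)\Sigma_\vartheta^{-1/2}\|_2\le Cn,\qquad
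\|\Sigma_\vartheta^{-1/2}(\partial_{\theta_i}\Sigma_\vartheta)\Sigma_\vartheta^{-1/2}\|_2\le C\sqrt n .
\]
Consequently, for $|w|,|w'|\le K$,
\begin{equation}\label{compare}
e^{-C|w|}I\le I+T[f_w-f_0]\le e^{C|w|}I,\qquad\|T[f_w-f_{w'}]\|_2\le C_K|w-w'| .
\end{equation}
\end{lemma}

\begin{proof}
We compute at $\vartheta=\vartheta_0$, which is arbitrary. The derivative in $\theta_i$ corresponds to $T[f_0\,\partial_{\theta_i}\log f_0]$. By \eqref{basic} and Proposition \ref{p:eval}, its squared norm is at most
\[
Cn\int L^2f_0/\bar f\le C(n+\log^2n).
\]

For the derivative in $\omega$, take a smooth cutoff $\chi$ with $|\chi'|\le Cn$, equal to one for $|\lambda-\omega_0|\le1/n$ and to zero for $|\lambda-\omega_0|\ge2/n$. By \eqref{H},
\[
\tfrac12a^T\Sigma_\vartheta a=\int_0^\pi|\hat a|^2(1-\chi)f_\vartheta\,d\lambda+\int_\R|y|^{-2d}\,(|\hat a|^2\chi H)(\omega+y;\vartheta)\,dy .
\]
Both terms can be differentiated under the integral sign near $\vartheta_0$, and their derivatives are continuous. By Proposition \ref{p:eval}, the derivative of the first term has squared Hilbert--Schmidt norm at most $Cn\int_{x\ge1/n}x^{-2}d\lambda\le Cn^2$.

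The derivative of the second term is an integral, over $|y|\le2/n$, of the quadratic forms $|\hat a(\omega_0+y)|^2$ and $\partial_y|\hat a(\omega_0+y)|^2$. Their coefficients are at most $Cn|y|^{-2d}$ and $C|y|^{-2d}$ respectively. These forms have rank at most four. By \eqref{eval}, their norms are at most $Cn^{1-2d}$ and $Cn^{2-2d}$. The total is at most $Cn^{2d-1}n^{2-2d}=Cn$.

Along the segment from $\vartheta_0$ to $\vartheta_w$, the derivative of $\log(a^T\Sigma_\vartheta a)$ is therefore bounded by $C|w|$. This gives the first part of \eqref{compare}. The second part follows from the first by integrating the Hilbert--Schmidt bounds.
\end{proof}

Our second main result is the limit law.

\begin{theorem}\label{t:limit}
Let Conditions \ref{c1} and \ref{c2} hold, with $\vartheta_0$ in the interior of $\Xi$. The process $\Lambda$ has a continuous version, which almost surely has a unique maximizer $\widehat u$. As $n\to\infty$,
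\[
\big(n(\widehat\omega_n-\omega_0),\ \sqrt n(\widehat\theta_n-\theta_0)\big)\overset d\longrightarrow(\widehat u,\ N),
\]
where $N\sim\mathcal N(0,W(\vartheta_0)^{-1})$ is independent of $\widehat u$. All moments converge. Moreover,
\begin{equation}\label{LR}
\log\frac{\max_{\vartheta\in\Xi}\mathcal L_n(\vartheta)}{\max_{\theta\in\Theta}\mathcal L_n(\omega_0,\theta)}\overset d\longrightarrow\max_{u\in\R}\Lambda(u).
\end{equation}
\end{theorem}

\begin{proof}
Write $W=W(\vartheta_0)$, and let $\Delta\sim\mathcal N(0,W)$ be independent of $\Lambda$. We first show that the finite-dimensional distributions of $Z_n$ converge to those of
\[
Z(u,v)=\exp\{\Lambda(u)+v^T\Delta-\tfrac12v^TWv\}.
\]
We use the operators $A_n(u)$ and $B_n(v)$, and the projection $\Pi=\Pi_{n,r}$ of rank $r$, from Lemmas \ref{l:local} and \ref{l:lan} below. Put
\[
B_n'(v)=(I-\Pi)B_n(v)(I-\Pi).
\]
For fixed $r$ we have $\|B_n-B_n'\|_2\le2\sqrt r\,\|B_n\|_{\rm op}\to0$. The two lemmas, together with \eqref{TV} and \eqref{compare}, then give
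\begin{equation}\label{approx}
\lim_{r\to\infty}\limsup_{n\to\infty}\E\big|Z_n(u,v)-Z[\Pi A_n(u)\Pi]\;Z[B_n'(v)]\big|=0 .
\end{equation}
Here the likelihood ratio factorizes because the two operators act on orthogonal subspaces. For the same reason the two factors are independent processes.

By Lemma \ref{l:local}, the first factor converges in finite-dimensional distributions to $Z[A_r(u)]$, where $A_r(u)$ is the compression of $A(u)$ to the first $r$ coordinates. This tends to $e^{\Lambda(u)}$ in probability as $r\to\infty$.

For the second factor, $\|B_n'\|_{\rm op}\to0$ and $\|B_n'\|_2^2\to2v^TWv$. Formula \eqref{logZ} gives
\[
\log Z[B_n']=\tfrac12\big(\langle\xi,B_n'\xi\rangle-\tr B_n'\big)-\tfrac14\|B_n'\|_2^2+o_P(1).
\]
The first term is linear in $v$. For each $v$ it is a weighted sum of independent centred $\chi^2_1$ variables, with weights tending uniformly to zero and variance tending to $v^TWv$. By Lindeberg's theorem and the Cram\'er--Wold device it converges to $v^T\Delta$, jointly in $v$. With \eqref{approx}, this proves the convergence of finite-dimensional distributions.

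By \eqref{holder}, the convergence holds in the space of continuous functions on every compact set. The bound \eqref{tail} passes to the limit, so $\Lambda(u)\to-\infty$ almost surely as $|u|\to\infty$. Hence $\Lambda$ attains its maximum, and by Lemma \ref{l:unique} it does so at one point only. The unique maximizer of $Z$ is $(\widehat u,W^{-1}\Delta)$.

The normalized estimators are tight by Theorem \ref{t:rate}, so the argmax theorem \cite[Theorem 3.2.2]{VW} gives their convergence. The exponential tails give the convergence of moments. Finally, by \eqref{tail}, both maxima in \eqref{LR} are attained in $\{|w|\le K\}$ with probability at least $1-Ce^{-cK}$. Their contributions $\frac12\Delta^TW^{-1}\Delta$ cancel in the limit, which proves \eqref{LR}.
\end{proof}

To compare $\mathcal H_n$ with $\mathcal H$, put $H_0=H(\omega_0;\vartheta_0)$ and define
\[
F_a(s)=(2H_0n^{2d-1})^{1/2}\,\hat a(\omega_0+s/n),\qquad
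(\iota_n\varphi)_t=\Big(\frac{2}{H_0n^{1+2d}}\Big)^{1/2}\operatorname{Re}\big(\varphi(t/n)e^{-i\omega_0t}\big).
\]
Let $\Pi_{n,r}$ be the orthogonal projection of $\mathcal H_n$ onto the span of $\iota_n\varphi_1,\dots,\iota_n\varphi_r$, and put $A_n(u)=T[f_{(u,0)}-f_0]$.

\begin{lemma}\label{l:local}
a) The operator $A(u)$ is Hilbert--Schmidt, is locally Lipschitz in $u$ in that norm, and satisfies $I+A(u)\ge e^{-C|u|}I$. In the Gram--Schmidt basis of $\iota_n\varphi_1,\dots,\iota_n\varphi_r$, the matrix of $\Pi_{n,r}A_n(u)\Pi_{n,r}$ converges to that of $A_r(u)$.

b) For each $u$,
\[
\lim_{r\to\infty}\limsup_{n\to\infty}\|A_n(u)-\Pi_{n,r}A_n(u)\Pi_{n,r}\|_2=0 .
\]
\end{lemma}

\begin{proof}
Let $\rho_{n,u}(s)=f_{(u,0)}(\omega_0+s/n)/(H_0n^{2d})$ when $\omega_0+s/n\in[0,\pi]$, and let $\rho_{n,u}(s)=0$ otherwise. Then
\[
\langle a,(I+A_n(u))a'\rangle=\operatorname{Re}\int_\R F_a\overline{F_{a'}}\,\rho_{n,u}\,ds .
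\]
By \eqref{H}, $\rho_{n,u}(s)\le C|s-u|^{-2d}$ and $\rho_{n,u}(s)\to|s-u|^{-2d}$. By Poisson summation, $F_{\iota_n\varphi}=\hat\varphi+O(n^{-m})$ for every $m$, uniformly on the support of $\rho_{n,u}$. Dominated convergence therefore gives
\[
\langle\iota_n\varphi,(I+A_n(u))\iota_n\varphi'\rangle\longrightarrow\operatorname{Re}\int\hat\varphi\,\overline{\hat\varphi'}\,|s-u|^{-2d}ds .
\]
The case $u=0$ shows that the vectors $\iota_n\varphi_i$ are asymptotically orthonormal, and the general case gives the convergence of the matrices. The bounds \eqref{compare} pass to the limit on every finite-dimensional space of test functions, with constants that do not depend on the space. This proves a).

For b), we first show that for each $K$ the quantity
\[
\epsilon_{n,r}(K)=\sup\{|F_a(s)|:\ |s|\le K,\ \|a\|\le1,\ \Pi_{n,r}a=0\}
\]
satisfies $\lim_r\limsup_n\epsilon_{n,r}(K)=0$. If this fails, there are $n_r\to\infty$ and vectors $a_r\in\mathcal H_{n_r}$ with $\|a_r\|\le1$ and $\Pi_{n_r,r}a_r=0$, such that $\sup_{|s|\le K}|F_{a_r}|$ stays away from zero. By \eqref{eval},
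\begin{equation}\label{Fbound}
|F_a(s)|+|F_a'(s)|\le C(1+|s|)^d\|a\|,\qquad s\in\R .
\end{equation}
A subsequence of $F_{a_r}$ therefore converges locally uniformly, and as tempered distributions, to a function $F\ne0$.

Each $F_{a_r}$ is the transform of a measure on $[0,1]$, so $F$ is the transform of a distribution supported in $[0,1]$. Fatou's lemma gives $F\in L^2(|s|^{-2d}ds)$. As $\alpha\uparrow1$, the functions $e^{is(1-\alpha)/2}F(\alpha s)$ converge to $F$ in this space. They are transforms of distributions with compact support in $(0,1)$, and mollification approximates them by transforms of test functions. Hence $F\in\mathcal H$. On the other hand, \eqref{Fbound} and dominated convergence show that $F$ is orthogonal to every $\hat\varphi_i$. Thus $F=0$, a contradiction.

Now take $K\ge2|u|+1$ and split $f_{(u,0)}-f_0$ into its parts on $\{x\le K/n\}$ and on $\{x>K/n\}$. This gives $A_n=A_n^{\rm near}+A_n^{\rm far}$. On the second set $|f_{(u,0)}/f_0-1|\le C|u|/(nx)$, so Proposition \ref{p:eval} yields
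\[
\|A_n^{\rm far}\|_2^2\le Cu^2/K .
\]
The operator $A_n^{\rm near}$ is the integral of the forms $\operatorname{Re}F_a(s)\overline{F_{a'}(s)}$, of rank at most two, against $(\rho_{n,u}-\rho_{n,0})\,ds$ on $|s|\le K$. By \eqref{Fbound},
\[
\|A_n^{\rm near}(I-\Pi_{n,r})\|_2\le C_K\,\epsilon_{n,r}(K).
\]
Since $\|A_n-\Pi A_n\Pi\|_2\le2\|A_n(I-\Pi)\|_2$, part b) follows on letting $n$, $r$ and $K$ tend to infinity, in this order.
\end{proof}

\begin{lemma}\label{l:lan}
Fix $w=(u,v)$. Let $g_0=v^T\nabla_\theta\log f_0$ and $B_n(v)=n^{-1/2}T[g_0f_0]$. Then
\[
\|B_n(v)\|_{\rm op}\to0,\qquad\|B_n(v)\|_2^2\to2v^TWv,
\]
and
\[
\|T[f_w-f_0]-A_n(u)-B_n(v)\|_2\to0 .
\]
\end{lemma}

\begin{proof}
The constants here may depend on $w$. Let $U=\{x\le(2|u|+1)/n\}$. Off $U$ we have $|g_0|\le C\log n$. By Proposition \ref{p:eval}, the trace norm of $T[g_0f_01_U]$ is at most $C\log n$. Hence $\|B_n\|_{\rm op}\le Cn^{-1/2}\log n$. The second claim is Proposition \ref{p:szego}.

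The third operator is $T[e_n]$, where $e_n=f_w-f_{(u,0)}-n^{-1/2}g_0f_0$. Let $x_u$ be the distance to the poles of $f_{(u,0)}$. On $U$,
\[
|f_w-f_{(u,0)}|\le Cn^{-1/2}(1+|\log x_u|)\,x_u^{-2d-C/\sqrt n}.
\]
The trace norm of $T[e_n1_U]$ is thus at most $Cn\int_U|e_n|/\bar f\le Cn^{-1/2}\log n$. Off $U$ we have $x_u\asymp x$, and Taylor's formula with \eqref{basic} gives
\[
\frac{|e_n|}{f_0}\le C\Big(\frac{L}{n^{3/2}x}+\frac{L^2}n\Big).
\]
Proposition \ref{p:eval} then gives $\|T[e_n1_{U^c}]\|_2^2\le Cn^{-1}\log^2n$.
\end{proof}

The next proof uses the locality of Gaussian gradients, an idea familiar from \cite{BH}, in an elementary form.

\begin{lemma}\label{l:unique}
The process $\Lambda$ has a continuous version. Almost surely, this version does not attain its supremum at two distinct points.
\end{lemma}

\begin{proof}
By Lemma \ref{l:local}, $G(u)=I-(I+A(u))^{-1}$ is locally Lipschitz in Hilbert--Schmidt norm. Moments are equivalent on a fixed Wiener chaos, so Kolmogorov's criterion applies. It gives a continuous version of $\Lambda$, and versions of
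\[
y_i(u)=\sum_jG_{ij}(u)\xi_j
\]
that are locally H\"older of order $3/4$.

For $u\ne u'$, the operator $G(u)-G(u')$ has infinite rank. Indeed, it has the same rank as $A(u)-A(u')$, and for every test function
\[
\lim_{z\to+\infty}z^{2d+1}\int|\hat\varphi(s-z)|^2\big(|s-u|^{-2d}-|s-u'|^{-2d}\big)ds=2d(u-u')\int|\hat\varphi|^2 .
\]
So $A(u)-A(u')$ is definite on subspaces of arbitrarily large dimension.

Near each pair $u\neq u'$ we can therefore choose three indices $i$ for which the Gaussian vector $(y_i(u)-y_i(u'))$ has a uniformly bounded density. Cover this neighbourhood by $O(\epsilon^{-2})$ squares of side $\epsilon$. If the H\"older seminorm is at most $N_0$, a zero of the vector in a square forces its value at the centre to be $O(N_0\epsilon^{3/4})$. This has probability $O(N_0^3\epsilon^{9/4})$. Let $\epsilon\to0$ and then $N_0\to\infty$. We conclude that, almost surely,
\begin{equation}\label{nopair}
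\text{there is no pair $u\ne u'$ with $y_i(u)=y_i(u')$ for all $i$.}
\end{equation}

Let $J_1,J_2$ be disjoint compact intervals with rational endpoints, and put $M_k=\max_{J_k}\Lambda$. Fix $i$ and condition on $(\xi_j)_{j\ne i}$. Then $\Lambda(u)$ is a quadratic polynomial in $\xi_i$, with coefficients continuous in $u$ and with derivative $y_i(u)$. Thus $M_1$ and $M_2$ are locally Lipschitz functions of $\xi_i$. At almost every point where they agree, they are differentiable and have the same derivative.

At such a point, let $u$ be any maximizer on $J_k$. The nonnegative function $M_k-\Lambda(u)$ of $\xi_i$ vanishes there, so the derivative of $M_k$ equals $y_i(u)$. Hence, almost surely on $\{M_1=M_2\}$, maximizers $u\in J_1$ and $u'\in J_2$ satisfy $y_i(u)=y_i(u')$ for all $i$. By \eqref{nopair}, $\PP(M_1=M_2)=0$. There are countably many pairs $J_1,J_2$, so the lemma follows.
\end{proof}

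\begin{remark}
The limit $\widehat u$ is not degenerate. Modulating the noise of Remark \ref{r:noise} shows that the law of $\widehat u$ under $P_u$ is its law under $P_0$ translated by $u$. Since $P_u$ and $P_0$ are equivalent, this law is equivalent to all its translates, and hence to Lebesgue measure. Neither $\widehat u$ nor the limit in \eqref{LR} depends on $\omega_0$ or on $h$. We do not have a closed form for either law.
\end{remark}

\section{Whittle Estimates on the Fourier Grid}\label{s:whittle}

We now turn to the estimator of \cite{GHR}. Gaussianity is no longer needed.

\begin{condition}\label{c3}
We have $X_t=\sum_{j\in\mathbb Z}\alpha_j\varepsilon_{t-j}$, where the $\varepsilon_t$ are independent and identically distributed, with mean zero, variance one and finite fourth moment. The transfer function $\Psi(\lambda)=\sum_j\alpha_je^{-ij\lambda}$ satisfies $|\Psi|^2=2\pi f_{\vartheta_0}$. It is $C^1$ away from $\pm\omega_0$, with $|\Psi'|\le C|\Psi|/x$.
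\end{condition}

This holds in the Gaussian case with $\Psi=(2\pi f_{\vartheta_0})^{1/2}$. It also holds for the causal models of Example \ref{ex} with such innovations. Put $\lambda_j=2\pi j/n$ and
\[
\mathcal I_n(\lambda)=\frac1{2\pi n}\Big|\sum_{t=1}^nX_te^{-it\lambda}\Big|^2,\qquad
Q_n(\omega,\theta)=\sum_{j=0}^{\lfloor n/2\rfloor}\frac{\mathcal I_n(\lambda_j)}{f_{(\omega,\theta)}(\lambda_j)},
\]
where $1/f$ is zero at the pole.

\begin{definition}\label{d:whittle}
A \emph{grid Whittle estimator} is a pair $(\widetilde\omega_n,\widetilde\theta_n)$ such that, with probability tending to one, $\widetilde\omega_n$ minimizes $Q_n(\cdot,\widetilde\theta_n)$ over the Fourier frequencies in $[\omega_-,\omega_+]$, and such that
\begin{equation}\label{GHRrate}
n(\widetilde\omega_n-\omega_0)=O_P(1),\qquad\sqrt n(\widetilde\theta_n-\theta_0)=O_P(1).
\end{equation}
\end{definition}

The estimator of \cite{GHR} minimizes the same sum jointly in all the parameters, with $f$ divided by its innovation variance. That factor does not depend on $\omega$, because $\int_0^\pi\log|2(\cos\lambda-\cos\omega)|\,d\lambda=0$. The rates \eqref{GHRrate} are proved in \cite{GHR}, under conditions that cover the Gegenbauer ARMA models. We take them from there, and they are all that we use from that paper.

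Let $\mathcal E(y)=\int_0^1e^{ity}dt$. Let $\zeta$ be the centred, circularly symmetric complex Gaussian process with
\[
\E\,\zeta(s)\overline{\zeta(s')}=\frac1{2\pi}\int_\R\mathcal E(y-s)\overline{\mathcal E(y-s')}\,|y|^{-2d}dy .
\]
For $\tau\in[0,1]$ and $m\in\mathbb Z$, put
\begin{equation}\label{Dlim}
\mathcal D_\tau(m)=\lim_{K\to\infty}\sum_{|j|\le K}\big(|j-m|^{2d}-|j|^{2d}\big)\,|\zeta(2\pi(j-\tau))|^2 .
\end{equation}

\begin{theorem}\label{t:whittle}
Let Conditions \ref{c1} and \ref{c3} hold with $\vartheta_0$ interior, and let $(\widetilde\omega_n,\widetilde\theta_n)$ be a grid Whittle estimator. Write $n\omega_0/(2\pi)=q_n+\tau_n$, with $q_n\in\mathbb Z$ and $0\le\tau_n<1$. Consider any subsequence along which $\tau_n\to\tau$. Then the limit \eqref{Dlim} exists in $L^1$, the process $\mathcal D_\tau$ almost surely has a unique minimizer $m_\tau$, and along the subsequence
\[
n(\widetilde\omega_n-\omega_0)\overset d\longrightarrow2\pi(m_\tau-\tau).
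\]
\end{theorem}

\begin{proof}
Write $\mu_j=\lambda_{q_n+j}=\omega_0+2\pi(j-\tau_n)/n$, and
\[
D_n(m,\theta)=Q_n(\mu_m,\theta)-Q_n(\mu_0,\theta).
\]
Sums over $j$ are restricted to $\mu_j\in[0,\pi]$. Let $\mathcal F_n(y)=\sum_{t=1}^ne^{ity}$.

We first show that, jointly for finitely many $j$,
\begin{equation}\label{dft}
(2\pi H_0n^{1+2d})^{-1/2}\sum_{t=1}^nX_te^{-it\mu_j}\overset d\longrightarrow\zeta(2\pi(j-\tau)).
\end{equation}
The covariance of two of these variables is
\[
(2\pi H_0n^{1+2d})^{-1}\int_{-\pi}^\pi\mathcal F_n(\lambda-\mu_j)\overline{\mathcal F_n(\lambda-\mu_k)}f_0(\lambda)\,d\lambda .
\]
On $[0,\pi]$ substitute $\lambda=\omega_0+y/n$. Since $\mathcal F_n(y/n)/n\to\mathcal E(y)$, dominated convergence gives the covariance of $\zeta$. The contribution of $[-\pi,0]$ is $O(1/n)$, and so are the covariances taken without conjugation. Each variable is a linear combination of the $\varepsilon_t$, with coefficients bounded by
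\[
Cn^{-1/2-d}\int|\mathcal F_n(\lambda-\mu_j)|\,|\Psi(\lambda)|\,d\lambda\le Cn^{-1/2}.
\]
Lindeberg's theorem now proves \eqref{dft}.

By \eqref{H} and \eqref{dft}, the part of $D_n(m,\theta_0)$ with $|j|\le K$ converges in law to $(2\pi)^{2d}$ times the sum in \eqref{Dlim}, jointly for finitely many $m$. By Lemma \ref{l:far} below, the remaining part has $L^1$ norm at most $C_mK^{-1/2}+o(1)$. Fatou's lemma then shows that the sums in \eqref{Dlim} are Cauchy in $L^1$. Hence $D_n(\cdot,\theta_0)$ converges to $(2\pi)^{2d}\mathcal D_\tau$ in finite-dimensional distributions.

We next replace $\theta_0$ by $\widetilde\theta_n$. For fixed $m$ and $K$, and for $|\theta-\theta_0|\le K/\sqrt n$, direct differentiation gives
\[
\Big|\nabla_\theta\Big(\frac1{f_{(\mu_m,\theta)}(\mu_j)}-\frac1{f_{(\mu_0,\theta)}(\mu_j)}\Big)\Big|\le\frac{C\log n}{(1+|j|)\,\bar f(\mu_j)} .
\]
Also $\E\mathcal I_n(\mu_j)\le C\bar f(\mu_j)$. This follows from the covariance computation above when $|j|\le1$, and from \eqref{bartlett} below otherwise. Therefore
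\[
D_n(m,\widetilde\theta_n)-D_n(m,\theta_0)=O_P(n^{-1/2}\log^2n).
\]

The limit has no ties. To see this, put $s_j=2\pi(j-\tau)$ and $\zeta_j=\zeta(s_j)$. A finite sum $\sum_kz_k\zeta_k$ has variance $(2\pi)^{-1}\int|F|^2|y|^{-2d}dy$, where $F(y)=\sum_kz_k\mathcal E(y-s_k)$ satisfies $F(s_j)=z_j$. The function $F$ is the transform of a function supported in $[0,1]$, so it is reproduced by convolution with a fixed Schwartz function. The Cauchy--Schwarz inequality gives
\[
|z_j|^2\le C_j\int|F|^2|y|^{-2d}dy .
\]
Thus $\zeta_j$ has positive conditional variance given all the other $\zeta_k$. For $m\ne m'$,
\[
\mathcal D_\tau(m')-\mathcal D_\tau(m)=|m-m'|^{2d}|\zeta_m|^2+\text{a function of }(\zeta_k)_{k\ne m},
\]
and so this difference has no atom.

Let $m^{(K)}$ be the minimizer of $\mathcal D_\tau$ on $\{|m|\le K\}$, and write $\widetilde\omega_n=\mu_{\widetilde m_n}$. The minimizer of $D_n(\cdot,\widetilde\theta_n)$ on $\{|m|\le K\}$ is unique with probability tending to one, and converges in law to $m^{(K)}$. It equals $\widetilde m_n$ when $|\widetilde m_n|\le K$, up to an event of vanishing probability. By \eqref{GHRrate}, for each $\epsilon>0$ there is therefore $K_0$ such that
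\[
\PP(|m^{(K)}|\le K_0)\ge1-\epsilon\qquad\text{for all }K\ge K_0 .
\]
These events decrease with $K$, so $\mathcal D_\tau$ almost surely has a global minimizer $m_\tau$. It follows that $\widetilde m_n\to m_\tau$ in law. Since $n(\widetilde\omega_n-\omega_0)=2\pi(\widetilde m_n-\tau_n)$, the proof is complete.
\end{proof}

It remains to control the frequencies far from the pole. We compare the periodogram with that of the innovations, as in \cite{Robinson}.

\begin{lemma}\label{l:far}
Fix $m$ and $K\ge2|m|+2$. The part of $D_n(m,\theta_0)$ with $|j|>K$ has $L^1$ norm at most $C_mK^{-1/2}+o(1)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
This part equals $\sum_{|j|>K}c_j|Y_j|^2$, where
\[
c_j=\frac{f_0(\mu_j)}{f_{(\mu_m,\theta_0)}(\mu_j)}-\frac{f_0(\mu_j)}{f_{(\mu_0,\theta_0)}(\mu_j)},\qquad
Y_j=\frac{\sum_{t=1}^nX_te^{-it\mu_j}}{\sqrt n\,\Psi(\mu_j)} .
\]
Put $Y_j^0=n^{-1/2}\sum_{t=1}^n\varepsilon_te^{-it\mu_j}$. For $|j|\ge2$,
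\begin{equation}\label{bartlett}
\E|Y_j-Y_j^0|^2=\frac1{2\pi n}\int_{-\pi}^\pi|\mathcal F_n(\lambda-\mu_j)|^2\Big|\frac{\Psi(\lambda)}{\Psi(\mu_j)}-1\Big|^2d\lambda\le\frac C{|j|}.
\end{equation}
To check the inequality, let $x_j=x(\mu_j)\asymp|j|/n$ and use $|\mathcal F_n(y)|\le C/|y|$, with distances taken modulo $2\pi$. Where $|\lambda-\mu_j|\le x_j/2$, Condition \ref{c3} bounds the integrand by $C/x_j^2$. Elsewhere the integrand is at most
\[
C\big(1+(x_j/x(\lambda))^{2d}\big)\,|\lambda-\mu_j|^{-2}.
\]
Both regions contribute at most $C/x_j$ to the integral, which proves \eqref{bartlett}.

Taylor's formula in $\omega$ gives
\[
c_j=2d\,\frac{2\pi m}n\,\frac{\sin\omega_0}{\cos\mu_j-\cos\omega_0}+O(j^{-2}),\qquad|c_j|\le\frac{C_m}{|j|}.
\]
By \eqref{bartlett}, replacing $Y_j$ by $Y_j^0$ costs at most $C_m\sum_{|j|>K}|j|^{-3/2}\le C_mK^{-1/2}$ in $L^1$. The sum $\sum c_j|Y_j^0|^2$ is a quadratic form in $\varepsilon_1,\dots,\varepsilon_n$ whose matrix has squared Hilbert--Schmidt norm at most $\sum c_j^2$. Its variance is thus at most $C_m/K$, and its mean is $\sum_{|j|>K}c_j$.

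To evaluate the mean, write
\[
\frac{\sin\omega_0}{\cos\lambda-\cos\omega_0}=-\frac1{\lambda-\omega_0}+k(\lambda),
\]
with $k$ continuous on $[0,\pi]$. Summing the first term as a harmonic series and the second as a Riemann sum, we find
\[
\sum_{|j|>K}c_j=2dm\Big(-\log\frac{\pi-\omega_0}{\omega_0}+\int_0^\pi k\Big)+O(1/K)+o(1).
\]
The bracket is the principal value of $\int_0^\pi\sin\omega_0\,(\cos\lambda-\cos\omega_0)^{-1}d\lambda$, which is zero.
\end{proof}

\begin{remark}
Every subsequence has a further subsequence along which $\tau_n$ converges, so Theorem \ref{t:whittle} lists all the limit laws. The sequence $\tau_n$ does not converge modulo one, and limits corresponding to different values of $\tau$ modulo one have disjoint supports. Hence $n(\widetilde\omega_n-\omega_0)$ has no limit along the full sequence. Theorem \ref{t:limit} shows that the exact likelihood, maximized over a continuum of frequencies, is free of this effect. The boundary cases $\omega_0\in\{0,\pi\}$, where the two poles merge, are not covered by our results.
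\end{remark}

\appendix

\section{Auxiliary Results}

The results below hold under Condition \ref{c1}. The first is a weighted Nikolskii inequality of a known type (see \cite{MT}). A localized kernel gives a short proof that is uniform in $\vartheta_0$.

\begin{proposition}\label{p:eval}
For $a\in\mathcal H_n$ and $r=0,1$,
\begin{equation}\label{eval}
|\hat a^{(r)}(\lambda)|^2\le Cn^{1+2r}\,\|a\|^2/\bar f(\lambda).
\end{equation}
For every even integrable $g$, with $\|\cdot\|_1$ denoting the trace norm,
\[
\|T[g]\|_{\rm op}\le\sup\frac{|g|}{f_0},\qquad
\|T[g]\|_1\le Cn\int\frac{|g|}{\bar f},\qquad
\|T[g]\|_2^2\le Cn\int\frac{g^2}{f_0\bar f}.
\]
\end{proposition}

\begin{proof}
Let $\chi\in C_c^\infty(\R)$ be equal to one on $[0,1]$, and put $V_n(y)=(2\pi)^{-1}\sum_t\chi(t/n)e^{ity}$. Then $\hat a^{(r)}=\hat a*V_n^{(r)}$. Poisson summation gives
\[
|V_n^{(r)}(y)|\le Cn^{1+r}(1+n|y|)^{-2},\qquad|y|\le\pi .
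\]
By \eqref{basic},
\[
\frac1{f_0(\lambda-y)}\le C(x(\lambda)+|y|)^{2d}\le\frac{C(1+n|y|)}{\bar f(\lambda)} .
\]
The Cauchy--Schwarz inequality bounds $|\hat a^{(r)}(\lambda)|^2$ by $\|a\|^2\int|V_n^{(r)}(y)|^2f_0(\lambda-y)^{-1}dy$, and \eqref{eval} follows.

Let $(a_i)$ be an orthonormal basis of $\mathcal H_n$. Applying \eqref{eval} to the real and imaginary parts of the evaluation functional gives $\sum_i|\hat a_i|^2\le Cn/\bar f$. The bound on the operator norm is immediate. The bound on the trace norm follows on splitting $g$ into its positive and negative parts. Finally, the $\hat a_i$ are orthonormal in $L^2(f_0\,d\lambda)$, so Bessel's inequality gives
\[
\|T[g]\|_2^2\le\sum_i\int|\hat a_i|^2\,(g/f_0)^2f_0\le Cn\int\frac{g^2}{f_0\bar f}.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:szego}
If $g$ is even, measurable and $|g|\le CL$, then
\[
\frac1n\|T[gf_0]\|_2^2\longrightarrow\frac1{2\pi}\int_{-\pi}^\pi g^2\,d\lambda .
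\]
\end{proposition}

\begin{proof}
We use Szeg\H o's first limit theorem \cite{GS}: if $\phi\ge0$ and both $\phi$ and $\log\phi$ are integrable, then
\[
\frac1n\log\det\Big(\int e^{i(t-t')\lambda}\phi\,d\lambda\Big)_{t,t'\le n}\longrightarrow\frac1{2\pi}\int\log(2\pi\phi).
\]
Suppose first that $g$ is bounded. For small real $z$, apply this theorem to $f_0(1+zg)$ and to $f_0$, and subtract:
\[
\frac1n\log\det(I+zT[gf_0])\longrightarrow\frac1{2\pi}\int\log(1+zg).
\]
The eigenvalues of $T[gf_0]$ are bounded by $\sup|g|$. Both sides are therefore analytic and uniformly bounded in a complex disc around $z=0$. By Vitali's theorem the second derivatives at zero converge, which is the claim.

In general, let $g_K=g1_{\{|g|\le K\}}$. Proposition \ref{p:eval} gives
\[
\frac1n\|T[(g-g_K)f_0]\|_2^2\le C\int(g-g_K)^2+\frac{C\log^2n}n ,
\]
where the last term accounts for the set $\{x\le1/n\}$. Let $n\to\infty$ and then $K\to\infty$.
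\end{proof}

\end{document}
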